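# Gate Order Decides the Trainability of Variational Quantum Eigensolver Ansätze for Electronic Structure Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Variational Quantum Eigensolver (VQE) needs an ansatz whose energy landscape does not flatten as the molecule grows. A recent benchmark found that the Excitation Preserving hardware-efficient ansatz stalls on N₂ and pointed to barren plateaus. For Unitary Coupled Cluster Singles and Doubles (UCCSD), a plateau has been proved only as the number of Trotter steps tends to infinity, and has been conjectured for a constant number.

This work analyzes both ansätze at finite depth on $n$ qubits. For all but an $e^{-\Omega(n^2)}$ fraction of gate orders, one step of UCCSD with random angles already has the energy variance of a uniformly random real state, for every Hamiltonian. Other orders, including a lexicographic one, have inverse-polynomial variance. The conjecture therefore holds for almost all orders, but not for all. The Excitation Preserving ansatz with $L$ repetitions has variance at least $8n^{-4}e^{-12(L+1)/n}$ for an explicit one-body Hamiltonian, and a comparable bound holds for any Hamiltonian after a generic small shift of its orbital energies. Exponential concentration then requires $\Omega(n^2)$ repetitions.

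## I. Introduction

VQE [2] replaced the long coherent circuits of phase estimation with a parametrized trial state and a classical optimizer. Chemically inspired ansätze such as UCCSD [3] came first, and their accuracy was later found to depend on the order of the excitations [4]. Their cost motivated adaptive constructions [5], hardware-efficient ansätze [6], and particle-conserving versions of the latter [7].

Raju et al. [1] compared these families on H₂, LiH and N₂. They found UCCSD accurate but expensive. The Excitation Preserving ansatz was cheap and reached chemical accuracy on the two smaller molecules, but it stalled on N₂. They related its limited scalability to barren plateaus [8], that is, to exponential concentration of the energy over random parameters. Three molecules cannot establish such a scaling law.

The closest rigorous work is by Mao, Tian and Sun [9]. They proved that $k$ steps of UCCSD have a barren plateau as $k\to\infty$, without a bound on the required $k$. From simulations on up to 24 qubits they conjectured a plateau for constant $k$, possibly $k=1$. Trainability of other particle-conserving circuits has been related to the dimension of the particle-number sector [10], [11]. For Haar-random particle-conserving two-qubit gates, Hearth et al. [12] identified a slow diffusive mode, and Yada [13] determined the scaling of the spectral gap. These results do not cover a single pass through a fixed list of one-parameter excitations.

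The main contributions of this work are as follows:

1. We prove the conjecture of [9] at $k=1$ for almost all gate orders, with the exact leading value of the variance. For every order, we show that $k=O(n^7)$ steps suffice.
2. We give orders for which one UCCSD step has no barren plateau, including an example within the class of observables used in [9].
3. We find an exact slow mode of the Excitation Preserving ansatz. It keeps gradients inverse-polynomial for $O(n\log n)$ repetitions.

Section II fixes the notation and the ansätze. Section III develops tools for lower and upper bounds. Section IV proves and discusses the results, and Section V concludes. No simulations are used.

## II. Background

### A. VQE Algorithm

VQE minimizes $E(\theta)=\langle\psi(\theta)|H|\psi(\theta)\rangle$. Throughout, the angles are independent and uniform on $[0,2\pi)$. An ansatz has a *barren plateau* for a family of Hamiltonians if $\operatorname{Var}E\le \|H\|^2e^{-\Omega(n)}$.

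### B. Molecular Hamiltonian and Qubit Mapping

The Jordan–Wigner transformation identifies determinants on $n$ spin orbitals with bit strings $x$. We write $\hat n_p=a_p^\dagger a_p$, and $x_{\rm HF}$ for the Hartree–Fock string. The Hamiltonian $H$ may be any Hermitian operator, so all molecular Hamiltonians are included.

### C. Ansatz Categories

**1) UCCSD.** There are $s\in\{1,2\}$ spin species. Each has $o$ occupied and $v$ virtual orbitals, so $n=s(o+v)$. The case $s=1$ is that of [9]. The case $s=2$ is the spin-conserving ansatz of [1]; for example, $(o,v)=(5,3)$ gives its 315 parameters for N₂. Let $\Omega$ be the set of strings with $o$ electrons in each species, and let $D=|\Omega|=\binom{o+v}{o}^s$.

A *single* is a pair $\alpha=\{i,a\}$ of an occupied and a virtual orbital of one species, with $\tau_\alpha=a_a^\dagger a_i$. A *double* is a union $\mu=\alpha\cup\beta$ of two disjoint singles, with $\tau_\mu=\pm\tau_\alpha\tau_\beta$. There are $M$ singles and doubles in total. Their gates are
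$$R_\mu(\theta)=e^{\theta G_\mu},\qquad G_\mu=\tau_\mu-\tau_\mu^\dagger .$$
One *step* applies every gate once, in a chosen order. The ansatz applies $k$ steps, with independent angles, to $|x_{\rm HF}\rangle$.

We call $x$ *active* for $\mu$ if $x\oplus x_{\rm HF}$ is constant on $\mu$. The *direction* is up if that constant is 0 and down if it is 1. If $x$ is active, $x^\mu$ is $x$ with the bits in $\mu$ flipped. Otherwise $x^\mu=x$. Then
$$(G_\mu\psi)(x)=e_\mu(x)\,\psi(x^\mu),\qquad e_\mu(x^\mu)=-e_\mu(x), \tag{1}$$
where $e_\mu(x)=\pm1$ for active $x$ and $e_\mu(x)=0$ otherwise.

**2) Excitation Preserving ansatz.** One repetition applies $R_Z$ gates to all qubits, followed by $e^{-i\theta(X_pX_q+Y_pY_q)/2}$ on all pairs $p<q$. A final $R_Z$ layer closes the circuit. For $\mu=\{p,q\}$, the string $x^\mu$ is $x$ with these two bits exchanged.

We use the standard lexicographic order $(1,2),(1,3),\dots,(n-1,n)$, which has depth $2n-3$. Adding the reference preparation and two $R_Z$ layers gives the depths 8, 20 and 32 reported in [1].

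## III. Methodology

### A. System Setup

For UCCSD we assume $m:=\min(o,v)\ge\nu n$ for a fixed $\nu>0$, and that $n$ is sufficiently large. Half filling is allowed. Then $M=\Theta(n^4)$ and $2^{\nu n}\le D\le2^n$. The positive constants $c$ and $C$ depend only on $\nu$ and may change from line to line.

We use two published results.

**Fact A** [14]. The symmetric exclusion process on a connected graph, with at least one particle and one hole, has the same spectral gap as the random walk on that graph. On $K_{o,v}$ with unit rates, this gap is $\min(o,v)$ when $o,v\ge2$.

**Fact B** [15]. Let $X_j$ be independent Hermitian $d\times d$ matrices with $0\le X_j\le I$ and $\sum_j\mathbb E X_j\ge aI$. Then $\Pr[\lambda_{\min}(\sum_jX_j)\le a/2]\le d\,e^{-a/8}$.

### B. Lower Bounds from Averaged Occupations

Averaging over a rotation angle produces a classical stochastic matrix, as also used in [10]. Define
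$$(p_\mu f)(x)=\tfrac12\big(f(x)+f(x^\mu)\big).$$
For a gate $\mu$ in the circuit, let $\pi_\mu$ be the input distribution propagated through the matrices $p$ of all earlier gates. Let $u_\mu$ be the diagonal of $H$ propagated backwards through those of all later gates.

**Lemma 1.** For either ansatz with a basis-state input,
$$\mathbb E[E\mid\theta_\mu]=\text{const}+\eta_\mu\cos2\theta_\mu+\zeta_\mu\sin2\theta_\mu,\qquad \eta_\mu=\langle u_\mu,(1-p_\mu)\pi_\mu\rangle .$$
Put $\Gamma(H)=\frac12\sum_\mu(\eta_\mu^2+\zeta_\mu^2)$. Then
$$\operatorname{Var}E\ge\Gamma(H),\qquad \mathbb E\|\nabla E\|^2\ge4\Gamma(H).$$
Moreover, for any Hermitian $H$ and $A$ there is a real $t_0$ such that
$$\Gamma(H+tA)\ge(t-t_0)^2\,\Gamma(A)\quad\text{for all real }t. \tag{2}$$

*Proof.* A gate maps a diagonal density matrix $\pi$ to
$$p_\mu\pi+\cos2\theta\,(1-p_\mu)\pi+\sin2\theta\,N,$$
where $N$ is off-diagonal and independent of $\theta$. Averaging over $\theta$ leaves $p_\mu\pi$, and $R_Z$ gates fix diagonal matrices. This gives the conditional expectation.

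The centered conditional expectations for different $\mu$ are mutually orthogonal projections of $E$ in $L^2$, which gives the variance bound. Differentiating and applying Jensen's inequality gives $\mathbb E(\partial_\mu E)^2\ge2(\eta_\mu^2+\zeta_\mu^2)$. Finally, $\Gamma$ is a positive semidefinite quadratic form, so completing the square gives (2). ∎

The lemma also holds for angles uniform on $[0,\pi)$, so the half-angle convention in [1] makes no difference.

A gate that exchanges bits $p$ and $q$ replaces their mean occupations $\rho_p,\rho_q$ by their average. Going backwards, it does the same to the coefficients of a function $\sum_rh_rx_r$. For such a function,
$$\eta_\mu=\tfrac12(\rho_p-\rho_q)(h_p-h_q), \tag{3}$$
where $\rho$ is taken just before the gate and $h$ just after it.

### C. A Poincaré Inequality for Excitations

For $f:\Omega\to\mathbb R$ with mean $\bar f$, define
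$$\mathcal D_1(f)=\sum_{\text{singles }\mu}\sum_x\big(f(x)-f(x^\mu)\big)^2,$$
and define $\mathcal D_2(f)$ in the same way with doubles. The next proof is a path comparison in the style of [16].

**Lemma 2.** $\sum_x(f(x)-\bar f)^2\le Cn^{-2}\big(\mathcal D_1(f)+\mathcal D_2(f)\big)$.

*Proof.* Let $\mathcal A(y)$ be the set of singles active at $y$, and let $\mathcal A^*(y)$ be those of the more frequent direction. A species with $h$ holes contributes $(o-h)(v-h)$ upward and $h^2$ downward singles. Hence
$$m^2/4\le|\mathcal A^*(y)|\le|\mathcal A(y)|\le n^2. \tag{4}$$

We first show that
$$\Sigma:=\sum_y\sum_{\alpha,\beta\in\mathcal A(y)}\big(f(y^\alpha)-f(y^\beta)\big)^2\le C\,\mathcal D_2(f). \tag{5}$$
Each single intersects at most $n$ singles. We can therefore insert $f(y^\gamma)$ and average over the at least $cn^2$ singles $\gamma\in\mathcal A^*(y)$ disjoint from $\alpha$ and $\beta$. This gives
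$$\Sigma\le C\sum_y\ \sum_{\substack{\alpha\in\mathcal A(y),\ \gamma\in\mathcal A^*(y)\\ \alpha\cap\gamma=\emptyset}}\big(f(y^\alpha)-f(y^\gamma)\big)^2 .$$
There are two cases.

- If $\alpha$ and $\gamma$ have opposite directions, the double $\alpha\cup\gamma$ joins $y^\alpha$ to $y^\gamma$. Each term of $\mathcal D_2$ arises at most four times.
- Otherwise, average over $\delta\in\mathcal A^*(y)$ disjoint from both. The string $y^{\alpha\gamma\delta}$ is joined to $y^\alpha$ by $\gamma\cup\delta$ and to $y^\gamma$ by $\alpha\cup\delta$. Each term of $\mathcal D_2$ arises $O(n^2)$ times, with weight $O(n^{-2})$.

This proves (5).

Let $K$ be the walk that applies a uniformly chosen active single. It is reversible for the weights $|\mathcal A(y)|$, whose inner product we mark by a subscript $w$. Fact A applies to each species, and the gap of a product of independent processes is the smallest of their gaps. With (4), this shows that $K$ has gap at least $c/n$.

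Every single flips $\chi(x)=(-1)^{\text{number of holes}}$, so the spectrum of $K$ is symmetric. Write $f=a+b\chi+g$, orthogonally for $w$. Then
$$2\|b\chi\|_w^2\le\langle f,(1-K)f\rangle_w=\tfrac12\mathcal D_1(f),$$
$$\frac cn\|g\|_w^2\le\langle f,(1-K^2)f\rangle_w\le Cn^{-2}\Sigma .$$
By (4), $\sum_x(f(x)-\bar f)^2\le Cn^{-2}(\|b\chi\|_w^2+\|g\|_w^2)$. Now apply (5). ∎

### D. Upper Bounds from Fourth Moments

UCCSD states are real, so the variance is determined by $\mathbb E\,\psi^{\otimes4}$. We regard this tensor as a function on $\Omega^4$, with the Euclidean norm.

Let $\hat G_\mu$ be the sum of the actions of $G_\mu$ on the four factors. Its eigenvalues lie in $i\{-4,\dots,4\}$. Hence $P_\mu=\mathbb E\,R_\mu(\theta)^{\otimes4}$ is the orthogonal projection onto $\ker\hat G_\mu$, and
$$\mathcal Q(T):=\sum_\mu\|\hat G_\mu T\|^2\le16\sum_\mu\|(1-P_\mu)T\|^2. \tag{6}$$

Let $\mathcal V$ be the space of symmetric tensors supported on quadruples whose bitwise XOR is zero. These are the symmetric tensors fixed by every $Z_p^{\otimes4}$. Since $Z_pR_\mu(\theta)Z_p=R_\mu(\pm\theta)$, each $P_\mu$ preserves $\mathcal V$.

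The moment of a uniformly random real unit vector is
$$T_*(x,y,z,w)=\frac{\delta_{xy}\delta_{zw}+\delta_{xz}\delta_{yw}+\delta_{xw}\delta_{yz}}{D(D+2)} .$$
It lies in $\mathcal V$ and is fixed by every $P_\mu$. Let $\mathcal V_0$ be its orthogonal complement in $\mathcal V$.

**Proposition 3.** The least eigenvalue $\gamma$ of $\sum_\mu(1-P_\mu)$ on $\mathcal V_0$ satisfies $cn^2\le\gamma\le n^2$.

Comparison with signs and permutations is an established approach to moment gaps [17], [13], and Step 4 below resembles the analysis of quartic polynomials in Kac's walk [18]. The additional difficulty here is that each gate acts on only some determinants, with a single angle.

*Proof.* For the upper bound, take the moment of a uniformly random real state with an even number of holes, and subtract $T_*$. This is a nonzero element of $\mathcal V_0$ that is fixed by all doubles. There are at most $n^2$ singles.

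For the lower bound, fix $T\in\mathcal V_0$ and put
$$\Delta=n^{-2}\mathcal Q(T)+n^{-1}\|T\|^2 .$$
We show that $\|T\|^2\le C\Delta$. For large $n$ the second term of $\Delta$ can then be absorbed, and (6) finishes the proof.

Index a quadruple with XOR zero as $(x_t)_{t\in\mathbb F_2^2}$. For each orbital $p$, the bit $(x_t\oplus x_{\rm HF})(p)$ is an affine function of $t$. We call its linear part the *class* of $p$. A quadruple is

- *paired* if two entries are equal;
- *mirrored* if it is not paired and two entries are bitwise complements, which requires $o=v$;
- *generic* otherwise.

Split $T=T_{\rm par}+T_{\rm mir}+T_{\rm gen}$ accordingly.

A generic quadruple has at least three classes. Indeed, any two linear forms on $\mathbb F_2^2$ agree at some $t\ne0$. With at most two classes, $x_t$ would thus equal $x_0$ or its complement.

**Step 1: atypical strings carry little weight.** The *type* of an orbital is its species together with whether it is occupied or virtual. Call $x$ *typical* if $x\oplus x_{\rm HF}$ takes each of the values 0 and 1 at least $\nu^2n/2$ times in every type.

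For uniform $x\in\Omega$, these counts are hypergeometric, with means at least $m^2/(o+v)\ge\nu^2n$ and variances at most $n$. By Chebyshev's inequality, at most a fraction $C/n$ of $\Omega$ is atypical.

Let $F(x)=\|T(x,\cdot,\cdot,\cdot)\|$. The gate $R_\mu(\pi/2)$ is a signed permutation that sends $x$ to $x^\mu$. Therefore
$$\sum_x\big(F(x)-F(x^\mu)\big)^2\le\|R_\mu(\pi/2)^{\otimes4}T-T\|^2\le\tfrac{\pi^2}{4}\|\hat G_\mu T\|^2 .$$
Lemma 2 and $D\bar F^2\le\|T\|^2$ give
$$\sum_{x\text{ atypical}}F(x)^2\le2\sum_x(F(x)-\bar F)^2+\tfrac Cn D\bar F^2\le C\Delta .$$
By symmetry, the squared norm of $T$ on quadruples with any atypical entry is at most $C\Delta$.

**Step 2: generic quadruples.** Fix a generic quadruple with four typical entries. We claim that at least $cn^2$ doubles are active at exactly one of its entries.

The *partner* of a type is the other type of the same species. In each type, choose a most frequent affine function. It occurs on at least $m/8$ orbitals, and we call its class *dominant*.

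Some orbital $p$ has a class different from the dominant class of its partner type. Otherwise each species would contain only one class, and there would be at most two classes in all. Choose an orbital $q$ whose class differs from both of these classes.

Let $r$ range over the orbitals in the partner type of $p$ that carry the chosen function. The functions of $p,q,r$ have distinct linear parts, so they all agree at exactly one point $t$. This point does not depend on $r$.

Let $r'\notin\{p,r\}$ be any orbital in the partner type of $q$ that has the same value at $t$. Typicality leaves at least $\nu^2n/2-2$ choices. The double $\{p,r\}\cup\{q,r'\}$ is active at $x_t$ and at no other entry. Each double is counted at most twice, which proves the claim.

Now suppose $\mu$ is active at exactly one entry of a quadruple $\mathbf x$, and let $\mathbf x'$ be obtained by flipping that entry. By (1), $(\hat G_\mu T)(\mathbf x')=\pm T(\mathbf x)$. The map $\mathbf x\mapsto\mathbf x'$ is injective for each $\mu$. Summing over $\mu$ and adding Step 1 gives
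$$\|T_{\rm gen}\|^2\le C\Delta. \tag{7}$$

**Step 3: mirrored quadruples.** Assume $o=v$, and write $\bar x$ for the complement of $x$. For $y\notin\{x,\bar x\}$, put $g(x,y)=T(x,\bar x,y,\bar y)$. Then $\|T_{\rm mir}\|^2\le3\sum g^2$.

Let $x$ be active for $\mu$, let $x'=x^\mu$, and let $y\notin\{x,x',\bar x,\overline{x'}\}$. Define
$$\sigma_\mu(x)=e_\mu(x)e_\mu(\bar x),\qquad d_\mu(x,y)=g(x',y)-\sigma_\mu(x)g(x,y).$$
By (1),
$$(\hat G_\mu T)(x,\overline{x'},y,\bar y)=e_\mu(x)d_\mu(x,y)+e_\mu(y)T(x,\overline{x'},y^\mu,\bar y)+e_\mu(\bar y)T(x,\overline{x'},y,\bar y^{\,\mu}).$$
The last two terms vanish unless $y$ is active. In that case both quadruples are generic, and each determines $(\mu,x,y)$. Thus (7) gives
$$\sum_{\mu,x,y}d_\mu(x,y)^2\le Cn^2\Delta. \tag{8}$$

Take disjoint $\alpha,\beta\in\mathcal A^*(x)$, and write $\mu=\alpha\cup\beta$ and $\tau_\mu=\epsilon\tau_\alpha\tau_\beta$ with $\epsilon=\pm1$. Since $\tau_\alpha$ and $\tau_\beta$ commute,
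$$e_\mu(x)=\mp\epsilon\,e_\alpha(x)e_\beta(x^\alpha),$$
with the upper sign for direction up and the lower sign for direction down. The strings $x$ and $\bar x$ have opposite directions, so
$$\sigma_\mu(x)=-\sigma_\alpha(x)\sigma_\beta(x^\alpha).$$
Comparing the two routes from $x$ to $x^\mu$ therefore gives
$$2|g(x,y)|\le|d_\alpha(x,y)|+|d_\beta(x^\alpha,y)|+|d_\mu(x,y)|,$$
provided that $x^\alpha,x^\mu\notin\{y,\bar y\}$.

By (4), each pair $(x,y)$ admits at least $cn^4$ such choices of $(\alpha,\beta)$. Square the inequality and sum over all of them. Each term of (8) occurs $O(n^2)$ times, so $cn^4\sum g^2\le Cn^4\Delta$. Hence
$$\|T_{\rm mir}\|^2\le C\Delta. \tag{9}$$

**Step 4: paired quadruples.** Put $f(x,y)=T(x,x,y,y)$ for $x\neq y$, and $f(x,x)=T(x,x,x,x)/3$. Let $x$ be active for $\mu$, and let $x'=x^\mu$. For $y\notin\{x,x'\}$,
$$(\hat G_\mu T)(x,x',y,y)=e_\mu(x)\big[f(x',y)-f(x,y)\big]+2e_\mu(y)T(x,x',y^\mu,y).$$
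If $y$ is active, the last quadruple is not paired, and it determines $(\mu,x,y)$. For $y\in\{x,x'\}$, equation (1) instead gives exactly $3e_\mu(x)[f(x',y)-f(x,y)]$. By (7) and (9),
$$\sum_{\mu,x,y}\big(f(x^\mu,y)-f(x,y)\big)^2\le2\mathcal Q(T)+8\|T_{\rm gen}+T_{\rm mir}\|^2\le Cn^2\Delta .$$
The function $f$ is symmetric. Applying Lemma 2 in each variable gives $\sum_{x,y}(f-\bar f)^2\le C\Delta$, where $\bar f$ is the mean over $\Omega^2$. Consequently
$$\|T_{\rm par}-\bar f\,D(D+2)\,T_*\|^2\le9\sum_{x,y}(f-\bar f)^2\le C\Delta .$$
Together with (7) and (9), this bounds the squared distance from $T$ to the line through $T_*$ by $C\Delta$. Since $T\perp T_*$, that squared distance is $\|T\|^2$. ∎

## IV. Results and Discussions

### A. UCCSD in a Typical Order

Only the real part of the compression of $H$ to $\mathbb R^\Omega$ affects the UCCSD energy. Let $H_0$ be the traceless part of this real symmetric matrix. A uniformly random real state has energy variance
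$$V_*(H)=\frac{2\operatorname{tr}H_0^2}{D(D+2)}\le\frac{2\|H\|^2}{D}\le 2^{1-\nu n}\|H\|^2 .$$

**Theorem 1.**

(a) For all but a fraction $e^{-cn^2}$ of the $M!$ orders, the following holds simultaneously for all $k\ge1$ and all $H$:
$$|\operatorname{Var}E-V_*(H)|\le e^{-cn^2}V_*(H).$$

(b) For every order, every $k\ge Cn^7$ and every $H$,
$$|\operatorname{Var}E-V_*(H)|\le e^{-n}V_*(H).$$

In both cases every partial derivative has mean square at most $8V_*(H)$.

*Proof.* Let $Y_0=|x_{\rm HF}\rangle^{\otimes4}-T_*$. Then $Y_0\in\mathcal V_0$ and $\|Y_0\|\le1$. By independence of the angles, the deviation of the fourth moment from $T_*$ after $j$ gates is $Y_j=P_{\mu_j}Y_{j-1}$. Its norm never increases.

(a) Choose the order uniformly at random. Call a set $S$ of gates *good* if $\sum_{\mu\in S}(1-P_\mu)\ge\gamma/4$ on $\mathcal V_0$. Any superset of a good set is good.

Let $S_j$ be the set of gates not yet used after $j$ gates. Given the past, $\mu_{j+1}$ is uniform in $S_j$. Also
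$$\|Y_{j+1}\|^2=\|Y_j\|^2-\langle Y_j,(1-P_{\mu_{j+1}})Y_j\rangle .$$
If $S_{j+1}$ is good, so is $S_j$. Therefore
$$\mathbb E\big[\|Y_{j+1}\|^2\mathbf 1_{S_{j+1}\text{ good}}\big]\le\Big(1-\frac{\gamma}{4M}\Big)\mathbb E\big[\|Y_j\|^2\mathbf 1_{S_j\text{ good}}\big].$$

Take $J=\lfloor M/2\rfloor$. Then $S_J$ is a uniform subset of size $\lceil M/2\rceil$. To estimate its failure probability, form a set by keeping each gate independently with probability $1/2$. By Fact B with $a=\gamma/2$, this set fails to be good with probability at most $D^4e^{-\gamma/16}$.

With probability at least $1/2$, that set has size at most $\lceil M/2\rceil$. Conditioned on this event, it can be extended at random to a uniform subset of exactly that size. So $S_J$ fails to be good with probability at most $2D^4e^{-\gamma/16}$. Proposition 3 and $D\le2^n$ now give
$$\mathbb E\|Y_J\|^2\le e^{-\gamma/12}+2D^4e^{-\gamma/16}\le e^{-cn^2}.$$
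By Markov's inequality, after decreasing $c$, we have $\|Y_J\|\le e^{-cn^2}$ outside a fraction $e^{-cn^2}$ of orders. Later gates and steps preserve this bound.

(b) Since $Y_j$ is in the range of $P_{\mu_j}$,
$$\|(1-P_{\mu_j})Y_0\|\le\|Y_0-Y_j\|\le\sum_{l=1}^M\|Y_l-Y_{l-1}\| .$$
Square, sum over $j$, and use Cauchy–Schwarz and Pythagoras:
$$\gamma\|Y_0\|^2\le M^2\sum_{l=1}^M\|Y_l-Y_{l-1}\|^2=M^2\big(\|Y_0\|^2-\|Y_M\|^2\big).$$
The same argument applies to every step. Hence $\|Y_{kM}\|^2\le e^{-ck/n^6}$.

To finish both parts, let $Y$ be the final deviation and put $\varepsilon=\|Y\|$. The shifted energy $E_0=\langle\psi|H_0|\psi\rangle$ has the same variance as $E$, and
$$\mathbb E E_0^2=V_*(H)+\langle H_0\otimes H_0,Y\rangle,\qquad \mathbb EE_0=\langle H_0\otimes I,Y\rangle .$$
Cauchy–Schwarz gives
$$|\operatorname{Var}E-V_*(H)|\le(\varepsilon+D\varepsilon^2)\operatorname{tr}H_0^2=\tfrac12D(D+2)(\varepsilon+D\varepsilon^2)\,V_*(H),$$
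and both estimates follow.

Finally, $E$ is a trigonometric polynomial of degree at most two in each angle. Parseval's identity gives $\mathbb E(\partial_\mu E)^2\le4\operatorname{Var}E$. ∎

### B. UCCSD in Structured Orders

The exceptional orders in Theorem 1(a) cannot be removed. In the first species, label the occupied orbitals $i=1,\dots,o$ and the virtual orbitals $a=1,\dots,v$. "Orbital 1" means $i=1$.

**Theorem 2.** Let $k=1$.

(a) Apply the doubles first, beginning with those that contain orbital 1. Then apply the singles, with those of the first species in lexicographic order of $(i,a)$. For
$$B=\frac1n\sum_i(i-v-1)\hat n_i+\frac1n\sum_a(o+1-a)\hat n_a,$$
we have $\Gamma(B)\ge\nu^2/(8n^3)$.

(b) There are an order and a double $\mu$ such that $\Gamma(\tau_\mu+\tau_\mu^\dagger)\ge1/(72n^6)$.

Part (a) includes the lexicographic order with doubles applied first. By (2), its conclusion extends to $H+tB$ for any $H$, with a factor $(t-t_0)^2$. Part (b) uses a purely off-diagonal observable of the form allowed in [9].

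*Proof.* (a) Follow the classical process of Lemma 1. Each initial double moves $x_{\rm HF}$ with probability $1/2$. After such a move, no other double containing orbital 1 is active. So the mean occupation $\rho_1$ is exponentially small after all the doubles.

Some orbital of the first species has mean occupation at least $o/(o+v)\ge\nu$. Its occupation thus exceeds $\rho_1$ by at least $\nu/2$.

Let $d_{ia}$ be the difference of the two mean occupations just before the single $(i,a)$. Every virtual orbital is first used in the row $(1,1),\dots,(1,v)$. Every occupied orbital is first used in the column $(1,1),\dots,(o,1)$.

Along this row or column, each gate changes the value on the common orbital by $|d_{ia}|/2$, and the entering orbital differs from that value by $|d_{ia}|$. Hence each occupation after the doubles differs from $\rho_1$ by at most a sum of at most $n$ distinct terms $|d_{ia}|$. Cauchy–Schwarz gives $\sum d_{ia}^2\ge\nu^2/(4n)$.

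Now propagate $B$ backwards. By induction, just after the gate $(i,a)$ its two orbitals have coefficients $(i-a-1)/n$ and $(i+1-a)/n$. Just before it, both have coefficient $(i-a)/n$. Equation (3) gives $\eta_{ia}=-d_{ia}/n$, so $\Gamma(B)\ge\sum d_{ia}^2/(2n^2)\ge\nu^2/(8n^3)$.

(b) We will choose a double $\mu$ containing orbital 1. Use the following order:

1. all singles containing orbital 1;
2. all doubles containing orbital 1, except $\mu$;
3. all gates avoiding orbital 1, ending with a single $\beta=\{2,b\}$ of the first species;
4. the gate $\mu$.

In stage 1, the electron leaves orbital 1 with probability $1-2^{-v}$. Let $\pi'$ be this part of the distribution. It is supported on single excitations, and each of its entries is at most $1/2$.

Stage 2 does not affect $\pi'$, so its evolution through stage 3 is independent of the choice of $\mu$. Stage 3 keeps orbital 1 empty and cannot increase the largest entry.

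After $\beta$, each single excitation $1\to a$ with $a\ne b$ has the same weight as its image under $\beta$, which has two holes. So the weight $W$ of strings with at least two holes satisfies $1-2^{-v}\le2W+1/2$. Thus $W\ge1/5$.

Every such string is active downward for some double containing orbital 1, and there are at most $n^3$ of these doubles. Choose $\mu$ so that the strings active downward for it have $\pi'$-weight at least $1/(5n^3)$.

For the last gate and the observable $\tau_\mu+\tau_\mu^\dagger$, a direct two-level calculation gives $\zeta_\mu=\Pr[\text{up}]-\Pr[\text{down}]$. No string in the support of $\pi'$ is active upward for $\mu$. Hence
$$|\zeta_\mu|\ge\frac1{5n^3}-2^{-v}\ge\frac1{6n^3},$$
and the claim follows from the definition of $\Gamma$. ∎

### C. The Excitation Preserving Ansatz

The lexicographic all-to-all layer has the layout of a swap network on a line [19]. This suggests diffusive behavior as in [12], and the slow mode can be written down exactly. Put $\varphi=\pi/n$ and $\lambda=\cos\varphi$, and define
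$$A=\sum_{p=1}^n\epsilon_p\hat n_p,\qquad \epsilon_p=\lambda^{n+1-p}\cos\big((n+1-p)\varphi\big).$$
The orbital energies $\epsilon_p$ lie in $[-1,1]$.

**Theorem 3.** Let $n\ge4$ and $L\ge1$. Let the input be any nonconstant bit string, and let $d$ be the length of its initial run of equal bits. Then
$$\Gamma(A)\ge\tfrac12\lambda^{2n(L+1)}\sin^2\!\varphi\,\sin^2(d\varphi)\ge8n^{-4}e^{-12(L+1)/n}.$$
For every Hermitian $H$ there is a real $t_0$ such that, for every real $t$, the energy of $H+tA$ satisfies
$$\operatorname{Var}E\ge8(t-t_0)^2n^{-4}e^{-12(L+1)/n}.$$
The mean squared gradient norm is at least four times this bound.

*Proof.* Propagate the coefficients of $A$ backwards through one repetition. Let $w(p,q)$ be the common coefficient of qubits $p$ and $q$ just before the gate $(p,q)$.

Qubit $q$ meets its gates in the order $(1,q),\dots,(q-1,q),(q,q+1),\dots,(q,n)$. The coefficients are therefore determined by
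$$w(p,q)=\tfrac12\big[w(p,q+1)+w(p+1,q)\big]\qquad(1\le p<q\le n),$$
with the boundary conventions $w(q,q)=w(q,q+1)$ and $w(p,n+1)=\epsilon_p$. The solution is
$$w(p,q)=\lambda^{2n+2-p-q}\cos\big((q-p)\varphi\big).$$
The recursion follows from $\cos((j+1)\varphi)+\cos((j-1)\varphi)=2\lambda\cos(j\varphi)$, and both boundary conditions are immediate.

The coefficient of qubit $q$ before the repetition is
$$w(1,q)=\lambda^{2n+1-q}\cos\big((q-1)\varphi\big)=-\lambda^n\epsilon_q .$$
So each averaged repetition multiplies $A$ by exactly $-\cos^n(\pi/n)$.

Consider the gate $(1,d+1)$ in the first repetition. All earlier two-qubit gates act on equal bits, so $|\rho_1-\rho_{d+1}|=1$ just before it. Just after it, the two backward coefficients differ in absolute value by
$$\lambda^{n(L-1)}\,|w(1,d+2)-w(2,d+1)|=2\lambda^{n(L+1)-d-1}\sin\varphi\,\sin(d\varphi).$$
Equation (3) gives the first bound.

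Both sines are at least $2/n$. The function $-\ln(\cos\varphi)/\varphi^2$ is increasing, and its value at $\pi/4$ is below $6/\pi^2$. Hence $\lambda^{2n}\ge e^{-12/n}$, which gives the second bound. The remaining claims follow from Lemma 1. ∎

For example, choose $t$ uniformly from $[-t_1,t_1]$, so that no orbital energy moves by more than $t_1$. For every $H$, we then have $|t-t_0|\ge\delta t_1$ with probability at least $1-\delta$. Taking $t_1$ and $\delta$ inverse-polynomial gives inverse-polynomial variance for all $L=O(n\log n)$. For Hamiltonians of polynomial norm, exponential concentration then requires $L=\Omega(n^2)$.

### D. Discussion

Table I collects the results.

**Table I.** Energy variance under uniformly random angles.

| Ansatz | Order | Repetitions | Variance |
|---|---|---|---|
| UCCSD, from [9] | any | $k\to\infty$ | exponentially small |
| UCCSD, Theorem 1(a) | almost all | every $k\ge1$ | $(1\pm e^{-cn^2})V_*$, all $H$ |
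| UCCSD, Theorem 1(b) | any | $k\ge Cn^7$ | $(1\pm e^{-n})V_*$, all $H$ |
| UCCSD, Theorem 2(a) | lexicographic, doubles first | $k=1$ | $\ge\nu^2/(8n^3)$ for $B$ |
| Excitation Preserving, Theorem 3 | lexicographic | any $L$ | $\ge8n^{-4}e^{-12(L+1)/n}$ for $A$ |

Lemma 1 also applies directly to the 16-qubit N₂ circuit of [1] with one repetition. Assume that the orbitals are grouped by spin, so the input is $1^50^31^50^3$.

The mean occupation of qubit 1 is $249/256$ before the gate $(1,14)$. It is then halved three times, ending at $249/2048\approx0.12$. For $H=\hat n_1$, equation (3) gives $\eta_\mu=249/2048$ at each of these three gates. Thus
$$\operatorname{Var}\langle\hat n_1\rangle\ge\tfrac32(249/2048)^2>0.022 .$$
A Haar-random ten-electron state has variance $(15/64)/8009<3\times10^{-5}$, more than 700 times smaller.

This circuit is therefore far from producing random states. Instead, its random initialization leaves the lowest active orbital mostly empty. That may contribute to the stagnation seen in [1], although we have not proved that it causes it.

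The results have the following limits.

- They concern random initialization, and large gradients do not guarantee convergence. Theorem 1 does not apply to the zero initialization used for UCCSD in [1].
- Theorems 1 and 2 are asymptotic, and we have not optimized their constants.
- The order simulated in [9], lexicographic with singles placed before doubles, is not decided at constant $k$.
- Theorem 3 is a lower bound, and we do not prove a matching upper bound. It leaves open whether a particular unshifted Hamiltonian has $t_0$ close to zero.
- ADAPT-VQE and BasicPCA, the other two ansätze in [1], are not analyzed.

## V. Conclusion

Trainability at random initialization cannot be read off from the ansatz family. One step of UCCSD has a barren plateau for almost every gate order, which proves the constant-depth conjecture of Mao, Tian and Sun in that sense. The same gates in a suitable order give inverse-polynomial gradients. The Excitation Preserving ansatz in its standard order has an exact diffusive mode, which delays exponential concentration until at least $\Omega(n^2)$ repetitions.

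Benchmarks of these ansätze should therefore report gate order and initialization alongside gate counts. Natural next problems are the singles-first lexicographic order and a matching upper bound for the Excitation Preserving ansatz.
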